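\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{A Schottky problem for Hurwitz spaces and non-abelian extensions of Darboux-Egoroff systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
The values of the Bergman kernel at the ramification points of a branched covering of the sphere form a M\"obius-invariant solution of the Darboux-Egoroff equations. We determine which solutions arise in this way. Apart from double coverings, they are exactly the solutions whose linear system admits a M\"obius-covariant non-abelian extension of Ernst type. Compatibility to second order already forces the existence of the compact Riemann surface, and the number of auxiliary fields is at least its genus. The condition can be tested at a single point, where it is a finite system of linear equations. This gives an algebraic solution, in every genus and degree, of the Schottky problem for the rotation coefficients of Hurwitz spaces.

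\section{Introduction}

Branched coverings of $\C P^1$ give rise to two kinds of integrable systems whose independent variables are the branch points $\la_1,\dots,\la_M$. The first is the Darboux-Egoroff system for the rotation coefficients $\beta_{mn}=\beta_{nm}$ of a flat diagonal metric,
\begin{equation}\label{DE}
\p_l\beta_{mn}=\beta_{ml}\beta_{ln}\quad(l,m,n\text{ distinct}),\qquad \sum_k\p_k\beta_{mn}=0 ,
\end{equation}
where $\p_m=\p/\p\la_m$. It underlies the Frobenius structures on Hurwitz spaces \cite{Dub1}. The second is the hierarchy of generalized Ernst equations of Kokotov and Korotkin \cite{KK}. In rank one that hierarchy is equivalent to the linear system
\begin{equation}\label{lin}
\p_n\psi_m=\beta_{mn}\psi_n\qquad(m\ne n),
\end{equation}
where $2\beta_{mn}$ is the value of the Bergman kernel at a pair of ramification points.

The system (\ref{lin}) makes sense for every solution of (\ref{DE}), and most solutions have nothing to do with coverings. Two questions arise. How can one recognize the solutions which come from coverings? And does (\ref{lin}) have analogs of higher rank for other solutions, or are Hurwitz spaces their only source? We show that, for M\"obius-invariant systems, the two questions have the same answer.

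Let us state the results precisely. We assume $M\ge3$, work with holomorphic germs at a point where the $\la_m$ are distinct, and put $\beta_{mm}=0$. A function $F$ has {\it weight} $h_m$ at $\la_m$ $(m=1,\dots,M)$ if
\begin{equation}\label{weight}
\sum_m q(\la_m)\,\p_mF=-\sum_m h_m\,q'(\la_m)\,F
\end{equation}
for all polynomials $q$ of degree at most two. Weights which are not mentioned are zero. A solution of (\ref{DE}) is {\it M\"obius-invariant} if $\beta_{mn}$ has weight $\frac12$ at $\la_m$ and at $\la_n$. This property of the Bergman kernel was observed in \cite[Section 4.1]{KK}. A solution $v$ of (\ref{lin}) is {\it covariant} if each $v_m$ has weight $\frac12$ at $\la_m$. We call $\beta$ {\it irreducible} if no reordering of the indices makes it block diagonal.

Let $\cL\to\C P^1$ be a compact, possibly disconnected, covering whose only ramification points are simple points $P_1,\dots,P_M$ over $\la_1,\dots,\la_M$. Let $g$ be the sum of the genera of its components, and put $x_m=\sqrt{\la-\la_m}$. Fix a Lagrangian subspace $\Lambda\subset H^1(\cL,\C)$ transversal to $H^{1,0}$. There is a unique symmetric bidifferential $B(P,Q)$ which has only a double pole with biresidue $1$ on the diagonal, and whose cohomology classes in each argument lie in $\Lambda$. Vanishing $a$-periods give the Bergman kernel. The other choices of $\Lambda$ are those of Shramchenko \cite{Shr}.

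\begin{definition}\rm
The coefficients $\beta$ are of {\it Hurwitz type} if, for some $\cL$, some constant $\Lambda$ and some signs of the $x_m$,
\begin{equation}\label{hur}
\beta_{mn}=\frac12\,\frac{B(P,Q)}{dx_m(P)\,dx_n(Q)}\Big|_{P=P_m,\;Q=P_n}.
\end{equation}
\end{definition}

Next consider systems for fields $R_1,\dots,R_M,\varphi^1,\dots,\varphi^h$ $(h\ge0)$ with values in a Lie algebra:
\begin{equation}\label{ext}
\begin{aligned}
\p_nR_m&=\beta_{mn}R_n+c_{mn}[R_n,R_m]+\sum_a e^a_{mn}[\varphi^a,R_n]+O(3)\qquad(m\ne n),\\
\p_m\varphi^a&=v^a_mR_m+O(2).
\end{aligned}
\end{equation}
The coefficients are scalar functions of the $\la_m$, and $O(k)$ denotes terms of degree at least $k$ in the fields. This is the form of the higher rank equations of \cite[Section 3.2]{KK} near the trivial bundle, with the $\varphi^a$ as coordinates of the bundle. We require $e^a_{mn}=-e^a_{nm}$. This says that the form $\sum_m{\rm tr}R_m^2\,d\la_m$, which defines the tau-function, is closed to the order considered. Cross-differentiation of (\ref{ext}), to the orders written, shows that each $v^a$ solves (\ref{lin}) and that, for distinct $l,m,n$,
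\begin{gather}
\p_lc_{mn}=c_{ml}\beta_{ln},\qquad
\p_le^a_{mn}=e^a_{ml}\beta_{ln}+\beta_{ml}e^a_{ln},\label{ce}\\
F_{mnl}:=\beta_{mn}(c_{nl}-c_{ml})+\beta_{ml}(c_{ln}-c_{mn})
+\sum_a\big(e^a_{mn}v^a_l+e^a_{ml}v^a_n\big)=0.\label{fay}
\end{gather}

\begin{definition}\rm
An {\it extension} of $\beta$ is a solution $(c,e,v)$ of (\ref{ce}), (\ref{fay}) such that the $v^a$ are covariant solutions of (\ref{lin}), $c_{mn}$ has weight $\frac12$ at $\la_n$, and $e^a_{mn}=-e^a_{nm}$ has weight $\frac12$ at $\la_m$ and at $\la_n$. It is {\it non-degenerate} if no row $(c_{mn})_{n\ne m}$ is the restriction of a covariant solution of (\ref{lin}).
\end{definition}

A row of the excluded kind is removed by a substitution $R_m\to R_m-[\varphi,R_m]$, so it is not a true interaction. Also, adding a solution $t_n$ of (\ref{lin}) to all the $c_{mn}$ is a gauge transformation which preserves (\ref{ce}) and (\ref{fay}). Hence $c$ need only have the stated weight in some gauge.

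Introduce the matrices and vectors
\[
U={\rm diag}(\la_m),\quad V_{mn}=(\la_m-\la_n)\beta_{mn},\quad
W^a_{mn}=(\la_m-\la_n)e^a_{mn},\quad y^m_n=(\la_m-\la_n)c_{mn},
\]
with $W^a_{mm}=y^m_m=0$, and the spaces
\[
E_\pm=\ker(V\mp\tfrac12),\qquad K=\{v\in E_+:\ Uv\in E_+\}.
\]

\begin{theorem}\label{main}
For an irreducible M\"obius-invariant solution $\beta$ of (\ref{DE}) the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\beta$ is of Hurwitz type, and every component of $\cL$ has degree at least $3$.
\item[(b)] $\beta$ has a non-degenerate extension.
\item[(c)] At one point (and then at every point) $V^2=\frac14$ and, for a basis $v^a$ of $K$, the linear system
\begin{equation}\label{test}
Vy^m=\tfrac12y^m,\qquad VW^a+W^aV=0,\qquad F_{mnl}=0
\end{equation}
for the numbers $c_{mn}$ and $e^a_{mn}=-e^a_{nm}$ has a solution with $y^m\notin(\la_m-U)K$ for all $m$.
\end{enumerate}
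\end{theorem}

Every skew matrix with $V^2=\frac14$ is the value of a unique M\"obius-invariant solution (Section \ref{s21}). So (c) decides by linear algebra whether given numbers $\la_m$, $2\beta_{mn}$ are the branch points of a covering and the values of $B$ at its ramification points. No differential equation has to be solved and no monodromy has to be computed. The condition is restrictive. For $M=2k$ and fixed $\la_m$ the matrices $V$ form a variety of dimension $k(k-1)$. Those satisfying (a) form finitely many families of dimension $g(g+1)/2$ with $g\le k-2$. Connected double coverings have a simpler test, given in Remark \ref{hyp}.

The interaction itself is also determined. Put $B_n(P)=B(P,Q)/dx_n(Q)|_{Q=P_n}$. Let $\Omega_n$ be a primitive of $B_n$, normalized so that on each component $\cL_i$ its values over a fibre add up to zero.

\begin{theorem}\label{uniq}
For every non-degenerate extension of such a $\beta$, the vectors $v^a$ span $K$, and $\dim K=g$. In particular $h\ge g$. Moreover
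\begin{equation}\label{cform}
c_{mn}=\kappa_i\,\Omega_n(P_m)+w^m_n\qquad(P_m\in\cL_i),
\end{equation}
with non-zero constants $\kappa_i$ and covariant solutions $w^m$ of (\ref{lin}).
\end{theorem}

Thus the dependence of the bundle on the branch points, which appears in \cite{KK} in positive genus, cannot be avoided. If $h=0$, the covering is a rational map, and the quadratic system (\ref{ext}) is the genus zero hierarchy of \cite{KK} up to gauge and a rescaling of the $R_m$.

We now describe the closest earlier work. The Fuchsian system used below, with its reflection monodromy, is Dubrovin's \cite{Dub1,Dub2}. Solutions with scalar $V^2$ are the tri-Hamiltonian ones of Pavlov and Tsarev \cite{PT} and Romano \cite{Rom}. Romano showed that Hurwitz spaces without ramification at infinity belong to this class. Spectral curves of semisimple Frobenius manifolds are studied in \cite{DNOPS,Mil,XZ}. There a compact curve is given or assumed, or else the curve need not be compact. On a given surface, (\ref{fay}) is a low order case of the higher genus Fay identities for Enriquez kernels \cite{Enr,DS1,BBILM}, whose equivalence with flatness is proved in \cite{DS2}. So the implication (a)$\Rightarrow$(b) is a version of known identities. The new content is the converse, which starts without a curve, and its reduction to one point. Its models are the characterizations of Jacobians by Fay's identity \cite{Gun} and by the KP equation \cite{Shi}.

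In Section 2 we put M\"obius invariance in algebraic form and prove that (b) and (c) are equivalent. In Section 3 we obtain from an extension a cubic first integral of the Fuchsian system. In Section 4 this integral forces the monodromy to be a product of symmetric groups, which gives the covering and Theorem \ref{uniq}. Section 5 constructs the extensions on Hurwitz spaces. Section 6 lists what remains open.

\section{M\"obius invariance and the Fuchsian system}

\subsection{Algebraic form of the invariance}\label{s21}

Let $E_n$ be the $n$-th diagonal matrix unit. The first equation in (\ref{DE}), together with (\ref{weight}) for $\deg q\le1$, is the Pfaffian system
\begin{equation}\label{iso}
\p_nV=\big[[\beta,E_n],V\big].
\end{equation}
It is compatible, also for non-symmetric $\beta$ \cite{JMU,Dub1}. It preserves the symmetry of $\beta$ and the conjugacy class of $V$.

\begin{lemma}\label{alg}
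Let $\beta,c,e$ satisfy (\ref{DE}), (\ref{ce}) and their weight conditions for $\deg q\le1$. The weight conditions for $\deg q=2$ are equivalent, respectively, to
\[
V^2\text{ is diagonal};\qquad (Vy^m)_n=\tfrac12y^m_n\ \ (n\ne m);\qquad VW^a+W^aV\text{ is diagonal}.
\]
If $\beta$ is irreducible and has a non-degenerate extension, then $V^2=\frac14$, $y^m\in E_+$ and $VW^a+W^aV=0$.
\end{lemma}

\pf
At a given point apply (\ref{weight}) to an entry with indices $m,n$, taking $q(t)=(t-\la_m)(t-\la_n)$. Only the derivatives $\p_l$ with $l\ne m,n$ remain. Substituting (\ref{DE}) and (\ref{ce}) gives the three conditions.

Write $Vy^m=\frac12y^m+\kappa\,\varepsilon_m$, where $\varepsilon_m$ is the coordinate vector. Apply $V$ and take the $m$-th component. Since $V^2$ is diagonal and $y^m_m=V_{mm}=0$, we get $\kappa=0$. The diagonal matrix $V^2$ commutes with the irreducible matrix $V$, so it is scalar. It equals $\frac14$ because $y^m\not\equiv0$. Finally, $V$ is skew and $W^a$ is symmetric, so $VW^a+W^aV$ is skew as well as diagonal.
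\qed

From now on $V^2=\frac14$. Then $E_+$ and $E_-$ are complementary isotropic subspaces for the dot product on $\C^M$. A matrix anticommuting with $V$ maps each of them into the other.

\subsection{Solutions with a spectral parameter}

Add a variable $\la$, and put $\ell_m=\la-\la_m$ and $\ell=\la-U$. A prime on a solution denotes $\p_\la$. Weights are now defined with $\la$ included among the variables in (\ref{weight}). For $s=0,1$ let $\cV_s$ be the space of germs of solutions of (\ref{lin}) such that $\psi_m$ has weight $\frac12$ at $\la_m$ and weight $s$ at $\la$. Differentiation in $\la$ maps $\cV_0$ to $\cV_1$.

\begin{lemma}
The elements of $\cV_s$ satisfy
\begin{equation}\label{fuchs}
\ell\psi'=(V-\tfrac12-s)\psi .
\end{equation}
At any point, $\psi\mapsto\ell\psi$ is an isomorphism from $\cV_0$ onto $E_+$, and from $\cV_1$ onto $E_-$.
\end{lemma}

\pf
The conditions with $\deg q\le1$ determine $\p_m\psi_m$ and give (\ref{fuchs}). With (\ref{lin}) they form the isomonodromic Pfaffian system of \cite{Dub1,Dub2}, which is compatible by (\ref{iso}). Its solutions have arbitrary initial values.

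Let $\zeta$ be the defect in the weight condition for $q=t^2$. Computing with $q(t)=(t-\la_m)(t-\la)$ gives $\zeta=(V-\frac12+s)\ell\psi$. Since $\beta$ is M\"obius-invariant, the operators defining the weight conditions form an $sl_2$ acting on solutions of (\ref{lin}). So $\zeta$ solves (\ref{lin}), is translation invariant and is homogeneous. These equations form a linear Pfaffian system, so $\zeta$ vanishes identically if it vanishes at one point.
\qed

For fixed $\la$ we use the vector fields
\[
X_k=\sum_m(\la_m-\la)^{k+1}\p_m\quad(k=-1,0,1),\qquad [X_j,X_k]=(k-j)X_{j+k}.
\]
For $\psi\in\cV_0$ and $\eta\in\cV_1$, the form $\sum\psi_m\eta_m\,d\la_m$ is closed and $X_1$-invariant. Its value on $X_1$,
\[
(\psi,\eta)=\ell\psi\cdot\ell\eta ,
\]
is therefore independent of the $\la_m$. By translation invariance it is also independent of $\la$. This pairing is perfect. By (\ref{fuchs}), the constant bilinear form
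\[
\langle\psi,\chi\rangle=-(\psi,\chi')=\sum_m\ell_m\psi_m\chi_m
\]
on $\cV_0$ is symmetric. Its radical consists of the solutions with $\psi'=0$. These are the covariant solutions of (\ref{lin}), and their values at a point form the space $K$. We denote the radical by $K$ as well, and put $H=\cV_0/K$.

Fix the $\la_m$, and let $\Gamma$ be the monodromy group in $\la$. On $E_+$ the vector $y=\ell\psi$ satisfies $y'=(V+\frac12)\ell^{-1}y$. At infinity this reads $y'=(\la^{-1}+O(\la^{-2}))y$, so every $\psi\in\cV_0$ is holomorphic there. At $\la_m$ the residue has rank one and trace $\frac12$. Hence $\cV_0$ is the direct sum of two parts. The first consists of the solutions holomorphic at $\la_m$; for these, $y(\la_m)$ is an arbitrary vector of $E_+$ with $y_m=0$. The second is spanned by a solution $\delta_m$, odd in $x_m$, with
\begin{equation}\label{delta}
(\delta_m)_m=x_m^{-1}+O(x_m),\qquad (\delta_m)_n=-2\beta_{mn}x_m+O(x_m^3)\quad(n\ne m).
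\end{equation}
We have $\langle\delta_m,\delta_m\rangle=1$, and the local monodromy is the reflection
\[
\sigma_m\psi=\psi-2\langle\psi,\delta_m\rangle\delta_m .
\]
We continue all the $\delta_m$ to a base point along a standard system of paths, so that the ordered product of the $\sigma_m$ is $1$. A solution orthogonal to every $\delta_m$ is holomorphic on $\C P^1$, hence lies in $K$. Therefore the $\delta_m$ span $H$.

\subsection{Reduction to one point}

Given $y^m\in E_+$ with $y^m_m=0$ at one point, let $u^m\in\cV_0$ be the solution holomorphic at $\la_m$ with $\ell u^m=y^m$ there. It remains fixed by $\sigma_m$ when the branch points move, so it remains holomorphic at $\la=\la_m$. The functions
\begin{equation}\label{um}
c_{mn}=u^m_n\big|_{\la=\la_m}\qquad(n\ne m)
\end{equation}
satisfy (\ref{ce}) and have the required weight. These conditions include a linear Pfaffian system for the $m$-th row of $c$. Hence the row of any extension has the form (\ref{um}). It is degenerate exactly when $u^m\in K$, that is, when $y^m\in(\la_m-U)K$.

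\begin{proposition}
Conditions (b) and (c) are equivalent.
\end{proposition}

\pf
Condition (b) gives (c) at every point, by Lemma \ref{alg}, after the $v^a$ are expressed in a basis of $K$.

Assume (c) at one point. Extend the $v^a$ to covariant solutions, and extend $c$ by (\ref{um}). Solve (\ref{iso}) with initial value $V+\epsilon W^a$, and let $e^a$ be the derivative of the resulting $\beta$ at $\epsilon=0$. It satisfies (\ref{ce}). It is skew, since transposition of $\beta$ is a symmetry of (\ref{iso}). The relation $(V+\epsilon W^a)^2=\frac14+O(\epsilon^2)$ persists under conjugation, so $e^a$ has the required weights by Lemma \ref{alg}.

It remains to show that $F_{mnl}\equiv0$. For $p\ne m,n,l$, equations (\ref{DE}), (\ref{lin}) and (\ref{ce}) give
\[
\p_pF_{mnl}=\beta_{mp}F_{pnl}+\beta_{np}F_{mpl}+\beta_{lp}F_{mnp}.
\]
Also $F_{mnl}$ has weight $\frac12$ at $\la_m,\la_n,\la_l$. The three weight conditions determine the three remaining derivatives, since their matrix is a Vandermonde matrix. So the $F_{mnl}$ satisfy a linear homogeneous Pfaffian system with zero initial values.
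\qed

\section{The cubic first integral}

Assume that $\beta$ has a non-degenerate extension.

\subsection{A closed two-form}

Let $\psi,\chi,\eta$ solve (\ref{lin}). Choose potentials with $\p_m\Phi^a(\chi)=v^a_m\chi_m$, and likewise for $\eta$. Put
\[
S_{mn}=c_{mn}(\chi_n\eta_m-\eta_n\chi_m)+\sum_ae^a_{mn}\big(\Phi^a(\chi)\eta_n-\Phi^a(\eta)\chi_n\big),
\]
\[
\Theta(\psi;\chi,\eta)=\sum_{m\ne n}\psi_mS_{mn}\,d\la_n\wedge d\la_m .
\]

\begin{lemma}
The form $\Theta$ is closed.
\end{lemma}

\pf
Equations (\ref{lin}) and (\ref{ce}) give, for distinct $l,m,n$,
\[
(\p_lS_{mn}+\beta_{mn}S_{nl})-(\p_nS_{ml}+\beta_{ml}S_{ln})=F_{mnl}\,(\chi_l\eta_n-\eta_l\chi_n)=0 .
\]
On the other hand, (\ref{lin}) for $\psi$ and a cyclic relabelling give
\[
d\Theta=\sum\psi_m(\p_lS_{mn}+\beta_{mn}S_{nl})\,d\la_l\wedge d\la_n\wedge d\la_m .
\]
The coefficient is symmetric in $l,n$, so the sum vanishes.
\qed

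We need potentials with definite weights. For $\chi\in\cV_0$, the form $\sum_m v^a_m\chi_m(d\la_m-d\la)$ is closed. It vanishes on the M\"obius vector fields, because $\langle v^a,\chi\rangle=0$ and $\ell v^a\cdot\ell\chi=0$. Any primitive of it is a potential $\Phi^a(\chi)$ of weight zero.

For $\eta\in\cV_1$, the function
\begin{equation}\label{pot}
\Phi^a(\eta)=v^a\cdot\ell\eta
\end{equation}
is a potential, by homogeneity. Its derivative along $X_1$ is $(v^a,\eta)$. So it has weight $1$ at $\la$ provided that $\eta$ annihilates $K_0={\rm span}\{v^a\}$. This holds for $\eta=\chi'$, and in that case $\Phi^a(\chi')=\p_\la\Phi^a(\chi)$.

With these potentials, let $s$ be the total weight of $\psi,\chi,\eta$ at $\la$. The coefficient $\psi_mS_{mn}$ has weight $1$ at $\la_m$ and at $\la_n$. So the Lie derivatives of $\Theta$ are
\begin{equation}\label{lie}
L_{X_1}\Theta=0,\qquad L_{X_0}\Theta=-s\,\Theta,\qquad L_{X_{-1}}\Theta=-\p_\la\Theta .
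\end{equation}
Direct substitution gives
\begin{equation}\label{val}
\begin{aligned}
\Theta(X_1,X_0)={}&\sum_m\ell_m\psi_m\big[\chi_m\,(y^m\cdot\ell\eta)-\eta_m\,(y^m\cdot\ell\chi)\big]\\
&+\sum_a\ell\psi\cdot W^a\big[\Phi^a(\eta)\,\ell\chi-\Phi^a(\chi)\,\ell\eta\big].
\end{aligned}
\end{equation}

\subsection{Multiplication of solutions}

Take $\psi,\chi\in\cV_0$ and $\eta\in\cV_1$ annihilating $K_0$. Then $y^m\cdot\ell\chi=0$ and $\ell\psi\cdot W^a\ell\eta=0$, because $E_+$ is isotropic. So (\ref{val}) reduces to
\begin{equation}\label{T}
T(\psi,\chi,\eta)=\sum_m\ell_m\psi_m\chi_m\,(y^m\cdot\ell\eta)+\sum_a(v^a\cdot\ell\eta)\,(\ell\psi\cdot W^a\ell\chi).
\end{equation}
Define $\psi*\chi\in\cV_0/K_0$ by $(\psi*\chi,\eta)=T(\psi,\chi,\eta)$. For $\psi,\chi,\rho\in\cV_0$ put
\[
C(\psi,\chi,\rho)=\langle\psi*\chi,\rho\rangle=-T(\psi,\chi,\rho').
\]

\begin{proposition}\label{cubic}
The form $T$ is constant and $\Gamma$-invariant. The form $C$ is totally symmetric and descends to $H$. In $H$ one has $\delta_m*\delta_m=u^m\ne0$.
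\end{proposition}

\pf
By Cartan's formula and (\ref{lie}),
\[
d\big(\Theta(X_1,X_0)\big)=(1-s)\,\iota_{X_1}\Theta .
\]
Here $s=1$, so $T$ is independent of the $\la_m$. By translation invariance it is independent of $\la$. The coefficients in (\ref{T}) are polynomials in $\la$, so analytic continuation shows that $T$ is $\Gamma$-invariant.

Formula (\ref{T}) is symmetric in $\psi,\chi$. To obtain the other symmetry, take $\Theta=\Theta(\psi;\chi,\rho)$, for which $s=0$, and put $\mu=\iota_{X_{-1}}\Theta$. Invariance under $X_0,X_1$ gives $X_1\mu(X_0)=-\mu(X_1)$ and $X_0\mu(X_1)=0$. Hence
\[
-(\p_\la\Theta)(X_1,X_0)=d\mu(X_1,X_0)=X_1\mu(X_0)-X_0\mu(X_1)+\mu(X_1)=0 .
\]
Now
\[
\p_\la\Theta=\Theta(\psi';\chi,\rho)-\Theta(\psi;\rho,\chi')+\Theta(\psi;\chi,\rho').
\]
The first term vanishes on $(X_1,X_0)$ by (\ref{val}). Indeed $y^m,\ell\chi,\ell\rho$ lie in $E_+$, while $\ell\psi',W^a\ell\chi,W^a\ell\rho$ lie in $E_-$. Thus $T(\psi,\chi,\rho')=T(\psi,\rho,\chi')$, and $C$ is totally symmetric. It vanishes for $\rho\in K$, so it descends to $H$.

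Finally, let $\rho$ be holomorphic at $\la_m$, and let $\la\to\la_m$ in $T(\delta_m,\delta_m,\rho')$. By (\ref{delta}) we have $\ell\delta_m=O(x_m)$, and only the $m$-th term of the first sum in (\ref{T}) survives. Its limit is $y^m\cdot\ell\rho'|_{\la=\la_m}=(u^m,\rho')$. So
\[
C(\delta_m,\delta_m,\rho)=\langle u^m,\rho\rangle .
\]
For $\rho=\delta_m$ both sides vanish by $\sigma_m$-invariance. Hence $\delta_m*\delta_m=u^m$ in $H$, and $u^m\notin K$ by non-degeneracy.
\qed

\section{Reconstruction of the covering}

\subsection{The monodromy group}

Join $m$ and $n$ when $\langle\delta_m,\delta_n\rangle\ne0$, and let $I_i$ be the connected components of this graph. Then $H$ is the orthogonal sum of the non-degenerate spaces $H_i={\rm span}\{\delta_m:m\in I_i\}$. The $\sigma_m$ with $m\in I_i$ generate an irreducible subgroup $\Gamma_i\subset O(H_i)$, and they act trivially on the other summands.

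We use two classical facts. The first is Steinberg's theorem. It says that if orthogonal reflections along the vectors of a basis generate an irreducible group, then the exterior powers of the space are irreducible (\cite[Ch.~V, \S2, Exercise 3]{Bou}, \cite[Theorem 5.1.4]{GP}). The second is that an irreducible finite Coxeter group has a non-zero cubic invariant only in type $A_r$, $r\ge2$, and that this invariant is unique up to a factor. This is read from the tables of degrees in \cite{Bou}. The alternative ``finite or Zariski dense'' in the next proof is familiar from \cite[\S4.4]{Del}.

\begin{proposition}
For each $i$, the group $\Gamma_i$ is a symmetric group $S_{N_i}$, $N_i\ge3$, in its reflection representation.
\end{proposition}

\pf
If $\delta_n\perp\delta_m$, then $\sigma_n$-invariance gives $C(\delta_m,\delta_m,\delta_n)=0$. Hence $u^m\in H_i$ for $m\in I_i$, and $C|_{H_i}\ne0$ by Proposition \ref{cubic}. The Zariski closure $\overline\Gamma_i$ preserves this cubic form, so it does not contain $-1$. In particular $\dim H_i\ge2$.

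Choose vectors $\delta_m$, $m\in I_i$, one at a time, each outside the span of the previous ones and not orthogonal to that span. By connectedness this process ends with a basis of $H_i$. The graph of this basis is connected, so its reflections act irreducibly. By Steinberg's theorem $\Lambda^2H_i\cong so(H_i)$ is an irreducible $\Gamma_i$-module.

The Lie algebra of $\overline\Gamma_i$ is a submodule of it, so it is $0$ or $so(H_i)$. In the second case $\overline\Gamma_i$ contains $SO(H_i)$ and a reflection. It would then equal $O(H_i)$, which contains $-1$. So $\Gamma_i$ is finite. A finite subgroup of $O(H_i)$ is conjugate into the real orthogonal group, so $\Gamma_i$ is an irreducible Coxeter group. It has a cubic invariant, so it is of type $A_r$ with $r\ge2$.
\qed

\subsection{The surface and its bidifferential}\label{s42}

We now prove (b)$\Rightarrow$(a). In each $H_i$ there are vectors $f_1,\dots,f_{N_i}$ with zero sum which are permuted by $\Gamma_i$. We scale them so that each $\delta_m$, $m\in I_i$, has the form $\pm\frac12(f_j-f_k)$. Then $\sigma_m$ is the transposition $(jk)$.

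This permutation action defines a compact covering $\cL=\bigsqcup\cL_i$ whose sheets are the vectors $f_j$. It has one simple ramification point $P_m$ over each $\la_m$, and is unramified at infinity. The action does not change when the branch points move.

The $\la$-derivative of a solution depends only on its class in $H$. On the sheet $f_j$ define
\[
B_n=(f_j')_n\,d\la .
\]
This is a single-valued differential on $\cL$. It is holomorphic over infinity. It is holomorphic at the unramified points over $\la_m$, because there $f_j\perp\delta_m$. Near $P_m$ we choose the sign of $x_m$ so that the odd part of $f_j$ is $-\delta_m$. By (\ref{delta}), the only pole of $B_n$ is at $P_n$, and
\begin{equation}\label{Bn}
B_n=\big(x_n^{-2}+O(1)\big)dx_n,\qquad \frac{B_n}{dx_m}(P_m)=2\beta_{mn}\quad(m\ne n).
\end{equation}

Let $\Lambda\subset H^1(\cL,\C)$ be spanned by the classes $[B_n]$. By the bilinear relations, the intersection number of $[B_m]$ and $[B_n]$ is a multiple of $\beta_{mn}-\beta_{nm}=0$. So $\Lambda$ is isotropic. The intersection number of $[B_n]$ with a holomorphic differential $\omega$ is a non-zero multiple of $(\omega/dx_n)(P_n)$. No non-zero $\omega$ vanishes at all the $P_n$, since $\cL_i$ has $2g_i+2N_i-2>2g_i-2$ ramification points. Hence $\Lambda$ is Lagrangian and transversal to $H^{1,0}$.

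By (\ref{lin}), $\p_l[B_n]=\beta_{nl}[B_l]$ for $l\ne n$. By translation invariance, $\sum_l\p_l[B_n]=0$. Thus $\Lambda$ is constant.

A differential of the second kind with class in $\Lambda$ is determined by its principal parts. So $B_n=B(\cdot,Q)/dx_n(Q)|_{Q=P_n}$, where $B$ is the bidifferential defined by $\Lambda$. Now (\ref{Bn}) is (\ref{hur}), and (a) follows.
\qed

\begin{remark}\rm\label{hyp}
Suppose that $V^2=\frac14$ and $\dim K=M/2-1$. Then $\dim H=1$, and every $\sigma_m$ acts on $H$ as $-1$. The construction above applies with $N=2$, and no extension is needed. Conversely, for a connected double covering the periods of the $B_n$ span $g=M/2-1$ dimensions in $K$, while $H\neq0$. So these two conditions characterize connected double coverings.
\end{remark}

\subsection{Proof of Theorem \ref{uniq}}

By the Riemann--Hurwitz formula,
\[
\dim K=M/2-\sum_i(N_i-1)=g .
\]
The period vectors $\Pi=(\oint B_n)_{n}$ of closed curves on $\cL$ lie in $K$. They span a space of dimension $\dim\Lambda=g$, so they span $K$. We show that they lie in $K_0$.

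Let $v\in K$. The element $v*\delta_m\in\cV_0/K_0$ is odd under $\sigma_m$, so it is a multiple of $\delta_m$. Its image in $H$ is zero by Proposition \ref{cubic}. Hence $v*\delta_m=0$.

Let $\cV^\delta$ be the span of the $\delta_m$ in $\cV_0$; it is $\Gamma$-invariant. Let $\Gamma^0$ be the kernel of the action of $\Gamma$ on $H$; it has finite index. Elements of $\Gamma^0$ change vectors of $\cV^\delta$ by elements of $K\cap\cV^\delta$. Therefore they fix all products of vectors of $\cV^\delta$. The span of these products maps onto $H$, since its image is invariant and contains a vector $u^m\ne0$ of each irreducible summand $H_i$. Since $\Gamma^0$ also fixes $K$, it acts trivially on $\cV_0/K_0$.

Take a closed curve on $\cL$ which starts on the sheet $f_j$ and has period $\Pi$. Its projection adds $\Pi$ to a lift of $f_j$ to $\cV_0$. Some positive power of this projection acts as an element of $\Gamma^0$, so $\Pi\in K_0$. Thus $K_0=K$.

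Finally, $C|_{H_i}$ is a non-zero constant multiple of $\sum_j\langle f_j,\cdot\rangle^3$. If $\sigma_m=(jk)$, it follows that
\[
u^m=\delta_m*\delta_m=\tfrac12\kappa_i(f_j+f_k)\quad\text{in } H,\qquad\kappa_i\ne0 .
\]
The branches of $(\Omega_n)_n$ belong to $\cV_0$ and are lifts of the $f_j$. Setting $\la=\la_m$ and using (\ref{um}) gives (\ref{cform}).
\qed

\section{Extensions on Hurwitz spaces}

It remains to prove (a)$\Rightarrow$(b). We use the Rauch formula $\p_lB_n=\beta_{nl}B_l$ $(l\ne n)$, taken at fixed $\la$, and the fact that $B_n$ has weight $\frac12$ at $\la_n$ \cite{KK,Shr}.

Cut each $\cL_i$ into a polygon $\Delta_i$ along loops through a point $O_i$. The loops avoid the $P_m$, and their projections are kept fixed. (In genus zero no cuts are made.) Take $\Omega_n$ single-valued on the polygons, normalized as in Section 1. The trace of $B_n$ from $\cL_i$ to $\C P^1$ is holomorphic, hence zero. So the normalization is unchanged when the chosen fibre moves slightly. Consequently $\Omega_n$ satisfies the Rauch formula and has the same weight as $B_n$. Put
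\[
c_{mn}=\Omega_n(P_m).
\]
These functions satisfy (\ref{ce}) and have the required weight.

For a linear combination $\Omega$ of the $\Omega_n$, let $v^a(\Omega)$ be the coordinates of $[d\Omega]$ in a constant basis of $\Lambda$. The vectors $v^a_n=v^a(\Omega_n)$ are covariant solutions of (\ref{lin}). The jump of $\Omega$ across an oriented cut $\gamma$ is $\sum_a\xi^a_\gamma v^a(\Omega)$, with constants $\xi^a_\gamma$. Let $\overline\Omega$ be the mean of the two boundary values on a cut. Put
\[
\omega^a_i(\Omega)=\sum_{\gamma\subset\cL_i}\xi^a_\gamma\int_\gamma d\Omega .
\]
The expression
\begin{equation}\label{skew}
\sum_av^a(\Omega)\,\omega_i^a(\Omega^*)=\oint_{\p\Delta_i}\Omega\,d\Omega^*
\end{equation}
is skew in $\Omega,\Omega^*$. Fix a vertex of $\Delta_i$ at which to evaluate $\Omega(O_i)$, and define
\[
\tilde e^a_{mn}=\frac1{4\pi i}\Big(\sum_\gamma\xi^a_\gamma\int_\gamma\overline\Omega_n\,d\Omega_m-\sum_i\omega^a_i(\Omega_n)\,\Omega_m(O_i)\Big).
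\]
The Rauch formula gives (\ref{ce}) for $\tilde e^a$. When $O_i$ is moved, the first sum changes by $\omega_i^a(\Omega_n)$ times the change of $\Omega_m(O_i)$. So $\tilde e^a$ is unchanged by small deformations of the cuts, and therefore has the required weights.

Apply the residue theorem to $\Omega_n\Omega_l\,d\Omega_m$ on $\bigcup\Delta_i$. Its residues at $P_n$, $P_l$ and $P_m$ are
\[
-2\beta_{mn}c_{nl},\qquad -2\beta_{ml}c_{ln},\qquad 2\beta_{mn}c_{ml}+2\beta_{ml}c_{mn}.
\]
The boundary integral equals
\[
\sum_{a,\gamma}\xi^a_\gamma\int_\gamma\big(v^a_l\,\overline\Omega_n+v^a_n\,\overline\Omega_l\big)d\Omega_m
=4\pi i\sum_a\big(\tilde e^a_{mn}v^a_l+\tilde e^a_{ml}v^a_n\big),
\]
since the terms containing $\omega_i^a$ cancel by (\ref{skew}). This proves (\ref{fay}) for $\tilde e$.

We now make $\tilde e$ skew. The sum $\tilde e^a_{mn}+\tilde e^a_{nm}$ involves only the values of $\overline\Omega_m\overline\Omega_n$ at the ends of the cuts. Each end value of $\overline\Omega$ is $\Omega(O_i)$ plus a constant linear form in $v(\Omega)$. The terms containing $\Omega(O_i)$ cancel, and we obtain
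\[
\tilde e^a_{mn}+\tilde e^a_{nm}=\sum_{b,d}s^a_{bd}\,v^b_mv^d_n
\]
with constants $s^a_{bd}=s^a_{db}$. The same calculation applies to any linear combination $\Omega$, and by (\ref{skew}) it gives
\[
\sum_{a,b,d} s^a_{bd}\,v^a(\Omega)v^b(\Omega)v^d(\Omega)=\frac1{4\pi i}\sum_i\oint_{\p\Delta_i}\Omega^2d\Omega=0 .
\]
The vectors $v(\Omega)$ fill $\C^g$, so $s^a_{bd}+s^b_{da}+s^d_{ab}=0$. Put
\[
e^a_{mn}=\tilde e^a_{mn}+\frac13\sum_{b,d}\big(s^d_{ab}-s^a_{bd}\big)v^b_mv^d_n .
\]
Then $e^a_{mn}=-e^a_{nm}$. The added term satisfies (\ref{ce}) and has the required weights. It does not affect (\ref{fay}), because its coefficient is skew in $a,d$.

Finally we check non-degeneracy. Suppose that the $m$-th row of $c$ is the restriction of a covariant solution $w$. Near $P_m$, the even part of $(\Omega_n)_n$ in $x_m$ is a holomorphic solution of (\ref{fuchs}) with $s=0$. So is $w$. Their components with $n\ne m$ agree at $\la_m$, so the two solutions coincide. Hence, for every $n$, the values of $B_n/d\la$ on the two sheets meeting at $P_m$ add up to zero.

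The monodromy group of the component containing $P_m$ is transitive and generated by transpositions, so it is the full symmetric group. By analytic continuation, the values on any two sheets of this component add up to zero. Since there are at least three sheets, all these values vanish. This contradicts the pole of $B_m$ at $P_m$, and completes the proof of Theorem \ref{main}.
\qed

\section{Summary and outlook}

Within the class of M\"obius-invariant Darboux-Egoroff systems, a non-degenerate quadratic interaction exists only on Hurwitz spaces. The interaction defines a multiplication on the solutions of the Fuchsian system, and this multiplication recovers the sheets of the covering. Its existence is the linear condition (\ref{test}) at a single point.

Two restrictions of the result should be stated. First, M\"obius covariance of the extension is assumed. The proof needs all three fields $X_k$, so it does not cover general Frobenius manifolds, such as Hurwitz spaces ramified at infinity. Second, the linear part of (\ref{ext}) is scalar, which corresponds to expansion near the trivial bundle. For matrix rotation coefficients one expects a classification by coverings with flat bundles, which we have not proved. It would also be interesting to know whether the Prym and Weyl group analogs of Hurwitz spaces are characterized by interactions of higher order.

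\end{document}
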